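\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\proof}{\noindent{\it Proof.}\ }

\begin{document}

\begin{center}
{\Large\bf THE $G_2$ HULL-STROMINGER SYSTEM\\[2mm]
WITH ARBITRARY FUNDAMENTAL GROUP}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hull-Strominger system has a well-known invariant solution on $SL(2,\C)$. After multiplication by a line, it becomes a $G_2$-structure on the bundle of self-dual frames of $\R\times H^3$. We show that $\R\times H^3$ can be replaced by any anti-self-dual four-manifold of negative scalar curvature. The seven-dimensional system then reduces to a single equation, which prescribes the $Q$-curvature as a difference of instanton densities. We solve this equation on every closed such four-manifold with $2\chi+3\tau\neq0$. It follows that every finitely presented group is the fundamental group of infinitely many closed seven-manifolds carrying exact solutions of the $G_2$ Hull-Strominger system, with $\alpha'>0$ and with an instanton connection on the tangent bundle.
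\end{abstract}

\section{Introduction}

Supersymmetric compactifications of the heterotic string with flux are governed by the equations of Hull \cite{H} and Strominger \cite{S}. In dimension six the unknown geometry is a Hermitian metric on a complex threefold, and in dimension seven it is a $G_2$-structure \cite{FI,GMW,dLS}. When the flux vanishes, a compact solution is Ricci-flat, so its fundamental group is virtually abelian. A basic question is how much more topology the flux allows. The obstacle is the anomaly cancellation condition, an equation between $4$-forms which is quadratic in the curvature. In dimension six it has been solved near K\"ahler metrics (see \cite{CPY}), on torus bundles over K3 surfaces \cite{FY}, on fibrations over Riemann surfaces \cite{FHP}, and on quotients of Lie groups \cite{FeY,OUV}. In dimension seven there are solutions on nilmanifolds \cite{FIUV}, and on torus bundles over K3 surfaces \cite{CGT} and K3 orbifolds \cite{FGM}. For the variant with a cosmological constant, exact or approximate solutions have been built from Sasakian and $3$-Sasakian geometry \cite{dG,GS,LS}. The fundamental groups in all these constructions are of very special kinds.

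\medskip
Our starting point is the group $SL(2,\C)$. Fei and Yau \cite{FeY} found invariant solutions on it, and Phong, Picard and Zhang \cite{PPZ} showed that the Anomaly flow of left-invariant metrics has a unique stationary point there, which is unstable. The Bismut connection of this metric is an instanton \cite{AGF,OUV}. This matters because a solution of the Hull-Strominger system satisfies the heterotic equations of motion when the connection on the tangent bundle is an instanton \cite{I}. We include this requirement in the system.

\medskip
We shall show that, in dimension seven, the solution on $SL(2,\C)$ belongs to a very large family of inhomogeneous solutions. The family is large enough to realize every finitely presented group.

\medskip
Let $Y$ be a $7$-manifold with a $G_2$-structure $\f$, and let $\psi=*\f$. Let $\Phi$ be a function, $\nabla$ a metric connection on $TY$ with curvature $Rm$, and $F$ the curvature of a metric connection on a real vector bundle over $Y$, called the gauge bundle. The $G_2$ Hull-Strominger system is
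\begin{align}
&d(e^{-2\Phi}\psi)=0,\qquad \f\wedge d\f=0, \label{HS1}\\
&Rm\wedge\psi=0,\qquad F\wedge\psi=0, \label{HS2}\\
&dH=\frac{\alpha'}{4}\big(\Tr(Rm\wedge Rm)-\Tr(F\wedge F)\big),
\qquad H=e^{2\Phi}*d(e^{-2\Phi}\f). \label{HS3}
\end{align}
The $3$-form $H$ is the flux, and $\Tr$ is the trace of real matrices. A connection whose curvature satisfies (\ref{HS2}) is a $G_2$-instanton. Sign conventions vary in the literature. With ours, a $G_2$-instanton satisfies $F\wedge\f=-*F$. Wedging (\ref{HS3}) with $e^{-2\Phi}\f$ and integrating over a closed $Y$ then gives
\[
\int_Y e^{-2\Phi}\Big(|H|^2+\frac{\alpha'}4|F|^2\Big)=\frac{\alpha'}{4}\int_Y e^{-2\Phi}|Rm|^2 ,
\]
so that the physical sign is $\alpha'>0$.

\medskip
Let $(M,h)$ be an oriented Riemannian $4$-manifold, with volume form $\mu_h$, scalar curvature $s$ and trace-free Ricci tensor $Ric^\circ$. It is anti-self-dual if $W^+=0$. Branson's $Q$-curvature is
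\begin{equation}\label{Q}
Q_h=\frac1{12}\Big(-\Delta s+\frac14s^2-3|Ric^\circ|^2\Big),\qquad \Delta={\rm div}\,{\rm grad}.
\end{equation}
An instanton on $M$ is a metric connection with anti-self-dual curvature. Let $\pi:Y\to M$ be the principal $SO(3)$-bundle of frames of $\Lambda^+$. It carries tautological $2$-forms $\sigma_1,\sigma_2,\sigma_3$ and the Levi-Civita connection form $\theta=(\theta_1,\theta_2,\theta_3)$, normalized in \S2.1. When $s<0$, we set
\begin{equation}\label{ansatz}
v=-\frac{s}{12},\qquad
\f=\theta_1\wedge\theta_2\wedge\theta_3-2v\sum_i\theta_i\wedge\sigma_i,
\qquad e^{2\Phi}=v .
\end{equation}
We also let $\Theta=d+2\theta$, a metric connection on the trivial bundle $\R^3$ over $Y$.

\begin{theorem}\label{T1}
Let $(M,h)$ be anti-self-dual with $s<0$. Then {\rm(\ref{ansatz})} satisfies {\rm(\ref{HS1})}, the connection $\Theta$ is a $G_2$-instanton, $H$ vanishes nowhere, and
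\begin{equation}\label{dH}
dH=\frac14\Tr(F_\Theta\wedge F_\Theta)+2\,\pi^*(Q_h\,\mu_h).
\end{equation}
Let $A$ and $B$ be instantons on real vector bundles over $M$, where the bundle $E$ of $B$ satisfies $\R^3\oplus\pi^*E\cong TY$. Then $\f$, $\Phi$, the connection $\nabla=\Theta\oplus\pi^*B$ and the gauge field $\pi^*A$ solve {\rm(\ref{HS1})--(\ref{HS3})} with $\alpha'=1$ if and only if
\begin{equation}\label{reduced}
8\,Q_h\,\mu_h=\Tr(F_B\wedge F_B)-\Tr(F_A\wedge F_A).
\end{equation}
\end{theorem}

As in the work of Fu and Yau \cite{FY}, the system has become one scalar equation on a four-dimensional base. Here the base need not be hyperk\"ahler, or even Einstein. Let $\chi$ and $\tau$ denote the Euler characteristic and the signature of $M$.

\begin{theorem}\label{T2}
Let $(M,h_0)$ be a closed, connected, anti-self-dual $4$-manifold with negative scalar curvature and $2\chi+3\tau\neq0$. Then there are smooth functions $u$, arbitrarily small in $C^2$, and $SO(4)$-instantons $A$, $B$, such that $h=e^{2u}h_0$, $A$ and $B$ satisfy all the conditions of Theorem \ref{T1}, including {\rm(\ref{reduced})}. In particular, $Y$ carries a smooth solution of the $G_2$ Hull-Strominger system for every $\alpha'>0$.
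\end{theorem}

Anti-self-dual metrics are abundant by a theorem of Taubes \cite{T3}, and we obtain:

\begin{theorem}\label{T3}
Let $G$ be a finitely presented group, $b$ an integer, and $\alpha'>0$. There is a closed $7$-manifold $Y$ with $\pi_1(Y)\cong G$ and $b_2(Y)\geq b$ which carries a smooth solution of {\rm(\ref{HS1})--(\ref{HS3})}, with nowhere vanishing flux and with a gauge bundle of rank $4$.
\end{theorem}

Theorem \ref{T3} is a counterpart of the theorems of Taubes \cite{T3} for complex threefolds and of Fine and Panov \cite{FP} for symplectic Calabi-Yau six-manifolds. To our knowledge it is new already for the trivial group, where it gives simply connected solutions of infinitely many homotopy types.

\medskip
Several ingredients come from earlier work. Over Einstein bases, $3$-forms of the shape (\ref{ansatz}) are familiar from \cite{BS} and from $3$-Sasakian geometry, and they were applied to heterotic systems in \cite{dG,GS}. Gluing large numbers of small instantons is an idea of Taubes \cite{T1,T2} (see also Donaldson \cite{D}), and estimates independent of their number appear in Tsukamoto \cite{Ts}. Contractions of the curvature with vector fields are standard approximate deformations of instantons \cite{GP}. The new points are the identity (\ref{dH}), and the use of two nearly equal instantons of large charge to prescribe the right hand side of (\ref{reduced}).

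\medskip
In \S2 we compute the flux of (\ref{ansatz}) and recover the solution on $SL(2,\C)$. The instantons are constructed in \S3, which is independent of \S2. The three theorems are proved in \S4.

\section{The torsion of $G_2$-structures on frame bundles}

Throughout this section, $(M,h)$ is anti-self-dual with $s<0$. Pull-backs to $Y$ are not indicated. The indices $(i,j,k)$ are a cyclic permutation of $(1,2,3)$, and sums run over the three such permutations. We write $\theta_{jk}=\theta_j\wedge\theta_k$ and $\theta_{123}=\theta_1\wedge\theta_2\wedge\theta_3$.

\subsection{The bundle of self-dual frames}

A point of $Y$ is a triple of $2$-forms at a point of $M$ which can be written as
\[
\sigma_i=x_0\wedge x_i+x_j\wedge x_k
\]
for some oriented orthonormal coframe $x_0,x_1,x_2,x_3$. Thus the $\sigma_i$ are globally defined on $Y$, and $\sigma_a\wedge\sigma_b=2\delta_{ab}\,\mu_h$. We identify $so(3)$ with $\R^3$ by the cross product, so that the standard basis $L_1,L_2,L_3$ satisfies $\Tr(L_aL_b)=-2\delta_{ab}$. The Levi-Civita connection $\theta=\sum\theta_iL_i$ and its curvature $\sum K_iL_i$ satisfy
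\begin{equation}\label{structure}
d\sigma_i=\theta_k\wedge\sigma_j-\theta_j\wedge\sigma_k,\qquad
d\theta_i=K_i-\theta_{jk},\qquad
dK_i=\theta_k\wedge K_j-\theta_j\wedge K_k .
\end{equation}
The self-dual part of the curvature of $\Lambda^+$ is given by $W^+$ and $s$, and its anti-self-dual part by $Ric^\circ$ \cite{AHS}. As $W^+=0$, this reads
\begin{equation}\label{K}
K_i=v\,\sigma_i+K_i^-,\qquad
\sum K_i^-\wedge K_i^-=-\frac12|Ric^\circ|^2\mu_h ,
\end{equation}
where the $K_i^-$ are anti-self-dual. In particular,
\begin{equation}\label{KK}
\sum K_i\wedge\sigma_i=6v\,\mu_h,\qquad
\sum K_i\wedge K_i=\Big(\frac{s^2}{24}-\frac12|Ric^\circ|^2\Big)\mu_h .
\end{equation}

\begin{lemma}\label{Ld}
We have
\begin{align}
d\theta_{123}&=\sum\theta_{jk}\wedge K_i, \label{d1}\\
d\sum\theta_i\wedge\sigma_i&=6v\,\mu_h+\sum\theta_{jk}\wedge\sigma_i, \label{d2}\\
d\sum\theta_i\wedge K_i&=\sum K_i\wedge K_i+\sum\theta_{jk}\wedge K_i. \label{d3}
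\end{align}
\end{lemma}

\proof The first formula is immediate from (\ref{structure}). Let $\beta_i$ stand for either $\sigma_i$ or $K_i$. Then
\[
-\sum\theta_i\wedge d\beta_i=\sum(\theta_{ki}\wedge\beta_j+\theta_{ij}\wedge\beta_k)=2\sum\theta_{jk}\wedge\beta_i .
\]
Adding $\sum d\theta_i\wedge\beta_i=\sum(K_i-\theta_{jk})\wedge\beta_i$ gives the other two formulas. Q.E.D.

\subsection{Evaluation of the flux}

The forms $2v\sigma_i$ are a standard self-dual triple for the metric $2v\,h$. Hence (\ref{ansatz}) is a $G_2$-structure, with metric $\sum\theta_i^2+2v\,h$, volume form $4v^2\,\theta_{123}\wedge\mu_h$, and
\begin{equation}\label{psi}
\psi=4v^2\mu_h-2v\sum\theta_{jk}\wedge\sigma_i .
\end{equation}
Let $*_h$ be the Hodge operator of $h$. For a horizontal $1$-form $a$ and a horizontal $2$-form $\beta$,
\begin{equation}\label{star}
*(\theta_{123}\wedge a)=2v*_ha,\qquad
*(\theta_{jk}\wedge\beta)=\theta_i\wedge *_h\beta,\qquad
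*(4v^2\mu_h)=\theta_{123}.
\end{equation}

\begin{lemma}\label{LH}
The pair {\rm(\ref{ansatz})} satisfies {\rm(\ref{HS1})}, and
\begin{equation}\label{H}
H=2*_hdv-\sum\theta_i\wedge K_i-3\,\theta_{123}.
\end{equation}
\end{lemma}

\proof Every $4$-form on $M$ is closed. By (\ref{d2}), $\sum\theta_{jk}\wedge\sigma_i$ is therefore closed, and hence so is $v^{-1}\psi=4v\mu_h-2\sum\theta_{jk}\wedge\sigma_i$.

Next, $v^{-1}\f=v^{-1}\theta_{123}-2\sum\theta_i\wedge\sigma_i$. Using (\ref{d1}), (\ref{d2}) and (\ref{K}), we find
\begin{equation}\label{dphi}
v\,d(v^{-1}\f)=v^{-1}\theta_{123}\wedge dv+\sum\theta_{jk}\wedge(K_i^--v\sigma_i)-12v^2\mu_h .
\end{equation}
Since $\f\wedge\f=0$, the product of $\f$ with (\ref{dphi}) is $\f\wedge d\f$. The terms containing $dv$ and $K_i^-$ do not contribute, and
\[
\f\wedge d\f=2v^2\,\theta_{123}\wedge\sum\sigma_i\wedge\sigma_i-12v^2\,\theta_{123}\wedge\mu_h=0 .
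\]
Finally, $*_h(K_i^--v\sigma_i)=-K_i$, so (\ref{H}) follows from (\ref{dphi}) and (\ref{star}). Q.E.D.

\begin{lemma}\label{LT}
The connection $\Theta$, and the pull-back of any instanton on $M$, are $G_2$-instantons. Moreover,
\begin{equation}\label{TrTheta}
\frac14\Tr(F_\Theta\wedge F_\Theta)=-2\sum K_i\wedge K_i-4\sum\theta_{jk}\wedge K_i .
\end{equation}
\end{lemma}

\proof An anti-self-dual form has zero product with $\sigma_i$ and $\mu_h$, hence with $\psi$. The components of $F_\Theta$ are $2d\theta_i+4\theta_{jk}=2(K_i+\theta_{jk})$. By (\ref{K}) and (\ref{psi}),
\[
K_i\wedge\psi=-4v^2\,\theta_{jk}\wedge\mu_h,\qquad
\theta_{jk}\wedge\psi=4v^2\,\theta_{jk}\wedge\mu_h ,
\]
so $F_\Theta\wedge\psi=0$. Expanding $\Tr(F_\Theta\wedge F_\Theta)=-8\sum(K_i+\theta_{jk})^2$ gives (\ref{TrTheta}). Q.E.D.

\subsection{The case of $SL(2,\C)$}

Let $M=\R\times H^3$, with $x_0=dt$. Then $Y$ is the product of $\R$ with the frame bundle $PSL(2,\C)$ of $H^3$, and $x_1,x_2,x_3$ may be taken to be the solder forms. We have $K_i=x_j\wedge x_k$, $s=-6$ and $|Ric^\circ|^2=3$, which also checks the constants in (\ref{K}). Thus $2v=1$ and $Q_h=0$. The forms $e^i=\theta_i+\sqrt{-1}\,x_i$ satisfy the Maurer-Cartan equation $de^i=-e^j\wedge e^k$, and
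\[
\f=dt\wedge\omega+{\rm Re}\,(e^1\wedge e^2\wedge e^3),\qquad
\omega=\frac{\sqrt{-1}}2\sum e^i\wedge\bar e^i .
\]
Up to scale, $\omega$ is the stationary metric of \cite[Theorem 2(d)]{PPZ}. In the invariant frame, the connection with parameter $\kappa$ on its Yano-Gauduchon line is $d+2\kappa\theta$. The Bismut connection, $\kappa=1$, is the complexification of $\Theta$.

\section{Differences of instanton densities}

In this section $(M,h_0)$ is any closed oriented Riemannian $4$-manifold, and $\mu$ is its volume form. For an $SU(2)$-connection $A$ we set
\[
q(A)=\tr(F_A\wedge F_A),
\]
with the trace taken on $\C^2$. Then $\int_Mq(A)=8\pi^2c_2$, where the integer $c_2$ is the charge. If $A$ is an instanton, then $q(A)=|F_A|^2\mu$. The instanton condition depends only on the conformal class of $h_0$. Our goal is the following.

\begin{proposition}\label{P}
There exist $SU(2)$-instantons $A_n$ on $M$, numbers $\e_n\to0$, and functions $\rho_n$ converging weak-$*$ in $L^\infty(M)$ to a function $\rho$ bounded below by a positive constant, with the following property.

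Let ${\cal V}$ be a compact subset of a finite-dimensional space of smooth vector fields. Then for all large $n$ and all $V\in{\cal V}$, there are an instanton $B_n(V)$ on the bundle of $A_n$ and a smooth $3$-form $\beta_n(V)$ such that
\begin{equation}\label{beta}
q(B_n(V))-q(A_n)=d\beta_n(V),\qquad
\|\beta_n(V)-\rho_n\,\iota_V\mu\|_{C^0}\leq C\e_n .
\end{equation}
The constant $C$ is independent of $n$ and $V$, and $V\mapsto\beta_n(V)$ is continuous into $C^0$.
\end{proposition}

The instanton $A_n$ consists of about $\e_n^{-4}$ lumps of size $\e_n$, spread throughout $M$. To obtain $B_n(V)$, we move the lumps by $\e_n^4V$. This is a very small deformation of each lump, but the total transport of charge is of order one.

\subsection{A rapidly decaying instanton}

The instanton of charge one decays too slowly for our estimates, so we use a different building block.

\begin{lemma}\label{Lmodel}
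There is a smooth $SU(2)$-instanton $I$ on $\R^4$ with the following properties.

{\rm(a)} Over $\{|x|\geq2\}$ there is a trivialization in which the connection form of $I$ and each of its derivatives are $O(|x|^{-25})$.

{\rm(b)} For some $r_0\geq 2$, the adjoint bundle has no non-zero parallel section over $\{|x|<r_0\}$.
\end{lemma}

\proof We recall the instantons of Jackiw, Nohl and Rebbi \cite{JNR}. Given distinct points $y_1,\dots,y_J\in\R^4$ and weights $m_j>0$, let
\[
U(y)=\sum_j m_j|y-y_j|^{-2}.
\]
There is an instanton on $\R^4\setminus\{y_j\}$ whose connection form is a linear expression, with constant coefficients, in the first derivatives of $\log U$. After changes of gauge near the poles and near infinity, it extends to a smooth instanton of charge $J-1$ on $S^4$.

Let $Z:S^3\to\R^N$ have as its components a basis of the spherical harmonics of degrees $1,\dots,25$. The mean of $Z$ is zero, so $0$ lies in the convex hull of $Z(S^3)$. Thus we can choose $y_j\in S^3$ and $m_j>0$ with $\sum m_jZ(y_j)=0$, and necessarily $J\geq2$. The term of degree $\ell$ in the Taylor series of $|y-y_j|^{-2}$ at $y=0$ is a spherical harmonic of degree $\ell$ in $y_j$. Therefore $U=U(0)+O(|y|^{26})$, and the connection form vanishes to order $25$ at $y=0$. Let $I$ be the pull-back of this instanton by the quaternionic inversion $y=x^{-1}$, which is conformal and preserves the orientation. Then (a) holds.

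A non-zero parallel section of the adjoint bundle over $\R^4$ would make $I$ abelian. Its curvature would then be a harmonic form in $L^2(\R^4)$, hence zero, contradicting $J\geq2$. The spaces of parallel sections over $\{|x|<r\}$ are finite-dimensional and decrease with $r$, so they vanish for large $r$. Q.E.D.

\subsection{Gluing along a net}

Let $R$ be large, and let $\e$ be sufficiently small depending on $R$. We work with the metric $h_\e=\e^{-2}h_0$. In this subsection, the positive constants $c$ and $C$ are independent of $R$ and $\e$.

Choose a maximal set of points $x_a\in M$ with mutual distances at least $4R$. The balls $B(x_a,2R)$ are disjoint, and the balls $B(x_a,4R)$ cover $M$ with multiplicity at most $C$. In oriented normal coordinates on $B(x_a,4R)$, the metric converges smoothly to the Euclidean metric as $\e\to0$, uniformly in $a$.

Place a copy of $I$ on each ball $B(x_a,2R)$. In the trivialization of Lemma \ref{Lmodel}(a), cut off its connection form on the annulus $R\leq|x|\leq3R/2$, and extend by the product connection. This defines an $SU(2)$-connection $D$ on $M$. On every ball of radius $2$, there is a gauge in which $D$ and each of its derivatives are bounded independently of $R$ and $\e$. We write $\|\cdot\|_{m}$ for the supremum, over all unit balls, of the $C^{m,1/2}$ norms in these gauges. The self-dual curvature of $D$ comes only from the cut-off and from the deviation of $h_\e$ from the Euclidean metric. Hence
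\begin{equation}\label{error}
\|F_D^+\|_1\leq CR^{-25}.
\end{equation}

For a connection $A$, let $L_A=d_A^+d_A^*$, acting on self-dual $2$-forms with values in the adjoint bundle. This operator is elliptic and self-adjoint.

\begin{lemma}\label{Linv}
If $R$ is large and $\|A-D\|_2\leq R^{-4}$, then $L_A$ is invertible, and
\begin{equation}\label{inverse}
\|\xi\|_3\leq CR^{12}\,\|L_A\xi\|_1 .
\end{equation}
\end{lemma}

\proof We first establish a spectral gap. By Lemma \ref{Lmodel}(b) and Rellich's theorem,
\begin{equation}\label{core}
\int_{B(x_a,r_0)}|\xi|^2\leq C\int_{B(x_a,r_0)}|\nabla_D\xi|^2 .
\end{equation}
Indeed, this holds for the Euclidean metric, and it persists under small perturbations of the metric. Let $f=|\xi|$, and let $\bar f$ be its mean over $B(x_a,4R)$. The Poincar\'e and Kato inequalities give
\[
\int_{B(x_a,4R)}|f-\bar f|^2\leq CR^2\int_{B(x_a,4R)}|\nabla_D\xi|^2 .
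\]
Restricting to $B(x_a,r_0)$ and using (\ref{core}), we see that $\bar f^2$ satisfies the same bound. The volume of $B(x_a,4R)$ is at most $CR^4$. Summing over $a$, we obtain
\[
\|\xi\|_{L^2}^2\leq CR^6\,\|\nabla_D\xi\|_{L^2}^2 .
\]
The Weitzenb\"ock formula on self-dual forms involves only $F_D^+$ and the Riemannian curvature \cite{DK}, so
\[
2\|d_D^*\xi\|^2_{L^2}\geq\|\nabla_D\xi\|^2_{L^2}-C(\e^2+R^{-25})\|\xi\|^2_{L^2}.
\]
Since $|d_A^*\xi-d_D^*\xi|\leq CR^{-4}|\xi|$, it follows for large $R$ that
\begin{equation}\label{gap}
\|d_A^*\xi\|_{L^2}\geq2\delta\,\|\xi\|_{L^2},\qquad \delta=cR^{-3}.
\end{equation}
In particular, $L_A$ is invertible.

We now localize this estimate. Fix $x\in M$, and let $w=\exp(-\delta\,{\rm dist}(x,\cdot))$. Then $|\nabla w|\leq\delta w$, and (\ref{gap}) applied to $w\xi$ gives
\[
\langle L_A\xi,w^2\xi\rangle_{L^2}
=\|d_A^*(w\xi)\|_{L^2}^2-\|\iota_{\nabla w}\xi\|_{L^2}^2
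\geq3\delta^2\|w\xi\|_{L^2}^2 .
\]
Balls of any radius $r$ have volume at most $Cr^4$, since this bound holds for $h_0$ and is invariant under scaling. Therefore $\|w\|_{L^2}\leq C\delta^{-2}$, and
\[
\|\xi\|_{L^2(B(x,2))}\leq C\|w\xi\|_{L^2}\leq C\delta^{-4}\sup|L_A\xi| .
\]
The interior Schauder estimate on $B(x,2)$ now yields (\ref{inverse}). Q.E.D.

\begin{lemma}\label{Lglue}
If $R$ is large, then for all small $\e$ there is a smooth instanton $A_\e$ with $\|A_\e-D\|_2\leq CR^{-13}$.
\end{lemma}

\proof The connection $D+d_D^*\xi$ is an instanton if and only if
\[
\xi=-L_D^{-1}\big(F_D^++(d_D^*\xi\wedge d_D^*\xi)^+\big).
\]
By (\ref{error}) and (\ref{inverse}), the right hand side preserves a ball $\|\xi\|_3\leq CR^{-13}$, and its Lipschitz constant there is $O(R^{-1})$. It has a fixed point, which is smooth by elliptic regularity. Q.E.D.

\subsection{Proof of Proposition \ref{P}}

Fix a large $R$, so that Lemma \ref{Linv} applies to $A_\e$. Constants may now depend on $R$. Define $\rho_\e\geq0$ by
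\begin{equation}\label{rho}
q(A_\e)=\rho_\e\,\e^{-4}\mu .
\end{equation}
This is the energy density of $A_\e$ for the metric $h_\e$, so it is uniformly bounded. Choose $\e_n\to0$ such that $\rho_n=\rho_{\e_n}$ converges weak-$*$ to some $\rho$, and set $A_n=A_{\e_n}$.

By Lemma \ref{Lmodel}(b), $I$ is not flat on $\{|x|<r_0\}$. By Lemma \ref{Lglue}, each ball $B(x_a,r_0)$ therefore contributes at least $c\e^4$ to $\int\rho_\e\mu$. Since the balls $B(x_a,4R)$ cover $M$, a given open set $O\subset M$ contains at least $c\e^{-4}\int_O\mu$ of the balls $B(x_a,r_0)$ once $\e$ is small. Hence $\int_O\rho\mu\geq c\int_O\mu$ for every open $O$, and $\rho\geq c$ almost everywhere.

\medskip
Let $V\in{\cal V}$, and write $A=A_\e$. Set
\[
X=\e^4V,\qquad a_0=\iota_XF_A .
\]
With respect to $h_\e$, we have $|\nabla^mX|=O(\e^{3+m})$, uniformly in $V$. Thus $\|a_0\|_1\leq C\e^3$. The Bianchi identity gives
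\[
(d_Aa_0)_{pq}=X^r\nabla_r(F_A)_{pq}+(\nabla_pX^r)(F_A)_{rq}-(\nabla_qX^r)(F_A)_{rp}.
\]
The first term on the right is anti-self-dual, and the other two are $O(\e^4)$. Hence
\[
\|F^+_{A+a_0}\|_1\leq C\e^4 .
\]
For $a=a_0+d_A^*\xi$, the connection $A+a$ is an instanton if and only if
\[
\xi=-L_A^{-1}\Big(F^+_{A+a_0}+\big(a_0\wedge d_A^*\xi+d_A^*\xi\wedge a_0+d_A^*\xi\wedge d_A^*\xi\big)^+\Big).
\]
By Lemma \ref{Linv}, for small $\e$ the right hand side preserves a ball $\|\xi\|_3\leq C\e^4$, and its Lipschitz constant there is $O(\e^3)$. The fixed point is smooth and depends continuously on $V$.

For $\e=\e_n$, let $B_n(V)=A+a$. The Chern-Simons formula gives the first part of (\ref{beta}), with
\[
\beta_n(V)=\tr\Big(2a\wedge F_A+a\wedge d_Aa+\frac23\,a\wedge a\wedge a\Big).
\]
By (\ref{rho}), the leading term is
\[
2\tr(a_0\wedge F_A)=\iota_X\,q(A)=\rho_\e\,\iota_V\mu .
\]
All the other terms are $O(\e^4)$ with respect to $h_\e$. The norm of a $3$-form with respect to $h_0$ is $\e^{-3}$ times its norm with respect to $h_\e$. These terms are therefore $O(\e)$ with respect to $h_0$, and the proposition is proved.

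\section{Hull-Strominger systems and $Q$-curvature}

\subsection{Proof of Theorem \ref{T1}}

Lemmas \ref{LH} and \ref{LT} give (\ref{HS1}) and (\ref{HS2}). The flux vanishes nowhere, since it restricts to $-3\theta_{123}$ on the fibres. Differentiating (\ref{H}) with the help of Lemma \ref{Ld},
\[
dH=2\Delta v\,\mu_h-\sum K_i\wedge K_i-4\sum\theta_{jk}\wedge K_i .
\]
The last term is the only one which is not pulled back from $M$, and it also appears in (\ref{TrTheta}). By (\ref{KK}) and (\ref{Q}),
\[
dH-\frac14\Tr(F_\Theta\wedge F_\Theta)
=2\Delta v\,\mu_h+\sum K_i\wedge K_i
=\Big(-\frac{\Delta s}6+\frac{s^2}{24}-\frac12|Ric^\circ|^2\Big)\mu_h
=2Q_h\,\mu_h .
\]
This is (\ref{dH}). Isomorphic Euclidean vector bundles are isometric, so $\Theta\oplus\pi^*B$ can be regarded as a metric connection $\nabla$ on $TY$. It satisfies
\[
\Tr(Rm\wedge Rm)=\Tr(F_\Theta\wedge F_\Theta)+\pi^*\Tr(F_B\wedge F_B).
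\]
Thus (\ref{HS3}) with $\alpha'=1$ is equivalent to (\ref{reduced}).

\subsection{Proof of Theorem \ref{T2}}

Let $p=2\chi+3\tau$, which is the first Pontryagin number of $\Lambda^+$. By the Chern-Weil formula, $\int_M\sum K_i\wedge K_i=4\pi^2p$. In view of (\ref{KK}) and (\ref{Q}),
\begin{equation}\label{totalQ}
\int_M4Q_{h_0}\,\mu=8\pi^2p,\qquad \mu=\mu_{h_0}.
\end{equation}

\subsubsection{The choice of bundles}

Since $SU(2)\times SU(2)=Spin(4)$, two $SU(2)$-bundles $E_1,E_2$ determine a real bundle $E$ of rank $4$, whose complexification is $E_1\otimes E_2$. Instantons $B_1,B_2$ on them induce an instanton $B$ on $E$, and
\begin{equation}\label{trace}
\Tr(F_B\wedge F_B)=2q(B_1)+2q(B_2).
\end{equation}
The next lemma allows us to use instantons of arbitrarily large charge on the fixed bundle $TY$. This is where we need $p\neq0$.

\begin{lemma}\label{Ltop}
If $c_2(E_1)+c_2(E_2)\equiv\chi$ modulo $p$, then $\R^3\oplus\pi^*E\cong TY$.
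\end{lemma}

\proof We have $\pi_3(Spin(7))={\bf Z}$, and $\pi_i(Spin(7))=0$ for all other $i\leq6$. Hence $Spin(7)$-bundles over a $7$-manifold are classified by the integral class $\lambda=p_1/2$. For a $Spin(4)$-bundle with half-spin bundles $S^\pm$, this class and the Euler class are
\[
\lambda=-c_2(S^+)-c_2(S^-),\qquad e=c_2(S^-)-c_2(S^+).
\]
Let $\nu\in H^4(Y,{\bf Z})$ be the pull-back of the positive generator of $H^4(M,{\bf Z})$. Then $\lambda(\pi^*E)=-(c_2(E_1)+c_2(E_2))\,\nu$.

On the other hand, $TY\cong\R^3\oplus\pi^*TM$. The forms $\sigma_i$ reduce the structure group of $\pi^*TM$ to $SU(2)$, and so give it a spin structure with $S^+$ trivial. Thus $\lambda(TY)=-e(\pi^*TM)=-\chi\nu$. Finally, $\pi^*\Lambda^+$ is trivial, so $p\,\nu=0$. The two classes $\lambda$ therefore agree. Q.E.D.

\bigskip
Let $A_n$ be the instantons of Proposition \ref{P}. Passing to a subsequence, we may assume that their charges $k_n$ are all congruent modulo $p$. By a theorem of Taubes \cite{T1,T2}, on a closed oriented Riemannian $4$-manifold every $SU(2)$-bundle of sufficiently large charge carries an instanton. Choose a large $k$ with $k+k_n\equiv\chi$ modulo $p$, and fix $SU(2)$-instantons $B'$ and $A'$ of charges $k$ and $k-p$.

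We shall take $B$ to be induced by the pair $(B_n(V),B')$, and $A$ by the pair $(A_n,A')$, for suitable $n$ and $V$. By Lemma \ref{Ltop}, the bundle of $B$ satisfies the condition in Theorem \ref{T1}. By (\ref{totalQ}), the form $4Q_{h_0}\mu-q(B')+q(A')$ has integral zero, so we may fix a smooth $3$-form $\gamma$ with
\begin{equation}\label{gamma}
d\gamma=4Q_{h_0}\,\mu-q(B')+q(A').
\end{equation}

\subsubsection{The equation for the conformal factor}

For $h=e^{2u}h_0$, the $Q$-curvature transforms by
\begin{equation}\label{Paneitz}
2Q_h\,\mu_h=(Pu+2Q_{h_0})\,\mu ,
\end{equation}
where $P$ is the Paneitz operator of $h_0$ \cite{BO,CY}. It is self-adjoint, its leading term is $\Delta^2$, and it annihilates the constants. By (\ref{trace}), (\ref{gamma}), (\ref{Paneitz}) and (\ref{beta}), the equation (\ref{reduced}) becomes
\begin{equation}\label{linear}
2(Pu)\,\mu=d\big(\beta_n(V)-\gamma\big).
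\end{equation}
This equation is linear in $u$, but two difficulties remain. The kernel of $P$ may contain non-constant functions, and $e^{2u}h_0$ must have negative scalar curvature. Both will be handled by the choice of $V$.

Let $1,f_1,\dots,f_m$ be a basis of $\ker P$. Then (\ref{linear}) is solvable if and only if
\begin{equation}\label{orth}
\int_Mdf_j\wedge\big(\beta_n(V)-\gamma\big)=0,\qquad 1\leq j\leq m .
\end{equation}
Let ${\cal G}$ be the Green operator of $P$, and set $T\beta=\frac12{\cal G}(*_{h_0}d\beta)$ for a $3$-form $\beta$. By elliptic regularity, $T$ is bounded from $L^8$ to $W^{3,8}\subset C^{2,1/2}$. Hence
\begin{equation}\label{compact}
T:L^8\to C^2\quad\hbox{is compact.}
\end{equation}
When (\ref{orth}) holds, $u=T(\beta_n(V)-\gamma)$ is a smooth solution of (\ref{linear}).

\subsubsection{The choice of the vector field}

Let $\eta>0$. Since $\rho$ is bounded above and below by positive constants, the forms $\rho\,\iota_V\mu$ with $V$ smooth are dense in $L^8$. The matrix
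\[
S_{j\ell}=\int_Mdf_j\wedge\rho\,\iota_{\nabla f_\ell}\mu=\int_M\rho\,\langle\nabla f_j,\nabla f_\ell\rangle\,\mu
\]
is positive definite. We first approximate $\gamma$ closely in $L^8$, and then correct the vector field by a small linear combination of the $\nabla f_\ell$. This gives a smooth vector field $V_0$ such that
\begin{equation}\label{V0}
\|T(\rho\,\iota_{V_0}\mu-\gamma)\|_{C^2}<\eta,\qquad
\int_Mdf_j\wedge(\rho\,\iota_{V_0}\mu-\gamma)=0\quad(1\leq j\leq m).
\end{equation}

Apply Proposition \ref{P} to the family $V_t=V_0+\sum t_\ell\nabla f_\ell$, where $t\in\R^m$ and $|t|\leq1$. Let $\Lambda_n(t)\in\R^m$ be the vector of integrals in (\ref{orth}) for $V=V_t$. By (\ref{beta}) and (\ref{V0}), the continuous maps $\Lambda_n$ converge uniformly to $t\mapsto St$. Thus $t\mapsto t-S^{-1}\Lambda_n(t)$ sends the unit ball into a ball about the origin whose radius tends to zero. By Brouwer's theorem, for large $n$ there are points $t_n\to0$ with $\Lambda_n(t_n)=0$. If $m=0$, we simply take $V_{t_n}=V_0$.

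It follows that $u_n=T(\beta_n(V_{t_n})-\gamma)$ solves (\ref{linear}). By (\ref{beta}), the forms $\beta_n(V_{t_n})$ converge weakly in $L^8$ to $\rho\,\iota_{V_0}\mu$. Together with (\ref{compact}) and (\ref{V0}), this gives $\|u_n\|_{C^2}<\eta$ for large $n$.

The metric $h=e^{2u_n}h_0$ is anti-self-dual, and it has negative scalar curvature if $\eta$ is small. Its bundle of self-dual frames is canonically isomorphic to that of $h_0$. Theorem \ref{T1} now gives a solution on $Y$ with $\alpha'=1$. Replacing $\f$ by $\alpha'^{3/2}\f$ multiplies $H$ by $\alpha'$ and preserves (\ref{HS1}) and (\ref{HS2}). This gives a solution for each $\alpha'>0$, and proves Theorem \ref{T2}.

\subsection{Proof of Theorem \ref{T3}}

Choose a closed oriented smooth $4$-manifold $N$ with $\pi_1(N)\cong G$. After taking connected sums with $\C P^2$, we may assume that $b^+(N)\geq4$. Taubes' theorem \cite{T3} states that, for every closed oriented $4$-manifold $N$ and all sufficiently large $\ell$, the manifold
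\[
M=N\,\#\,\ell\,\overline{\C P}{}^2
\]
admits an anti-self-dual metric. Each summand $\overline{\C P}{}^2$ lowers $2\chi+3\tau$ by one. We may thus assume that $\ell\geq1$, $2\chi+3\tau\neq0$ and $b_2(M)\geq b$.

Using the first eigenfunction of the conformal Laplacian, we find a conformal metric $h_0$ whose scalar curvature is positive, zero, or negative everywhere. Since $W^+=0$, a self-dual harmonic form $\xi$ satisfies $\nabla^*\nabla\xi+\frac s3\xi=0$. If $s\geq0$, all such forms would be parallel, and we would have $b^+(M)\leq3$. Therefore $s<0$, and Theorem \ref{T2} applies.

It remains to identify the topology of $Y$. There is an exact sequence
\[
\pi_2(M)\to\pi_1(SO(3))\to\pi_1(Y)\to\pi_1(M)\to1 .
\]
The first map is evaluation of $w_2(\Lambda^+)=w_2(M)$. It is onto, because $M$ contains a sphere of self-intersection $-1$. Hence $\pi_1(Y)\cong\pi_1(M)\cong G$. The fibre $SO(3)$ is a rational homology $3$-sphere, so $b_2(Y)=b_2(M)\geq b$. This proves Theorem \ref{T3}.

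\subsection{Remarks}

$\bullet$ The manifolds of Theorem \ref{T3} carry no torsion-free $G_2$-structure, so the solutions cannot be perturbations of metrics with special holonomy. Indeed, $p_1(Y)$ is a torsion class by the proof of Lemma \ref{Ltop}. For a torsion-free structure, $\int_Yp_1\wedge\f$ is a non-zero multiple of $\int_Y|Rm|^2$, so the metric would be flat. This is impossible since $\pi_2(Y)\neq0$.

\medskip
$\bullet$ In Theorem \ref{T2}, $h_0$ can be any metric of negative scalar curvature in its conformal class. On a fixed $Y$ and for fixed $\alpha'$, the $G_2$-structures of solutions therefore accumulate in $C^0$ at every point of an infinite-dimensional family. The charges of the instantons on $M$ tend to infinity in this construction, but the topology of the bundles on $Y$ does not bound them, because the class $\nu$ is torsion.

\medskip
$\bullet$ The solutions satisfy (\ref{HS1})--(\ref{HS3}) exactly. As in \cite{CGT,FGM}, the connection $\nabla$ is one of the unknowns, constrained by the instanton equation. As on $SL(2,\C)$, the quantity $\alpha'|Rm|$ is not small, and we make no claim about higher order corrections in $\alpha'$. The construction is specific to dimension seven, and it does not give the corresponding statement for complex threefolds.

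\end{document}
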